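\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\title[Maps from products into the pseudo-arc]{Maps from products into the pseudo-arc \\ and the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} A map defined on a product is {\em essentially unary} if it depends on at most one coordinate. We prove that every continuous map $X\times Y\to Z$ is essentially unary when $X$ is a weakly chainable continuum, $Y$ is any continuum, and $Z$ is a hereditarily indecomposable continuum or a curve without arcs. Consequently, multiplying a continuum by the pseudo-arc preserves the fixed point property. This answers a question of \L ysko.
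\end{abstract}

\maketitle

\section{Introduction}

The fixed point property of continua behaves badly under products. Knill \cite{Kn} found a continuum with this property whose product with an arc lacks it. There are positive results when all the factors are restricted: chainable continua have the fixed point property (Hamilton \cite{Ha}), and so do their products (Dyer \cite{Dy}) and, more generally, products of continua of span zero (Marsh \cite{Ma}). Here we take one factor to be chainable and leave the other arbitrary. The case of most interest is the pseudo-arc $P$, about which \L ysko asked: {\em is there a continuum $Y$ with the fixed point property such that $P\times Y$ admits a map without fixed points?} The question appears in Lewis's list \cite{Le2}, and is Problem 42 in the version of that list reprinted in \cite{Pe}.

We show that there is no such $Y$, because a map from $P\times Y$ to $P$ cannot use both of its variables. Let us say that a map on a product is {\em essentially unary} if it depends on at most one coordinate. All maps between spaces are continuous, and the remaining terminology is recalled in Section \ref{section-prelim}.

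\begin{theorem}\label{theorem-main} Let $X$ be a weakly chainable continuum and let $Y$ be any continuum. Let $Z$ be a hereditarily indecomposable continuum, or a curve that contains no arc. Then every map $X\times Y\to Z$ is essentially unary. \end{theorem}

This lets us settle \L ysko's question for every chainable factor.

\begin{theorem}\label{theorem-fpp} For a chainable continuum $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ contains no arc;
\item for all $k\geq 1$, every map $X^k\to X$ is essentially unary;
\item $X\times Y$ has the fixed point property for every continuum $Y$ with the fixed point property.
\end{enumerate}
In particular, the pseudo-arc satisfies (2) and (3). \end{theorem}

Several consequences of Theorem \ref{theorem-main} were already known. Homeomorphisms of $P\times P$ act coordinatewise up to a permutation of the factors (Bellamy and \L ysko \cite{BL}), and so do embeddings of $P\times P$ in itself (Chac\'on-Tirado, Illanes and Leonel \cite{CIL}). The homeomorphism group of $P$ contains no nondegenerate continuum (Lewis \cite{Le1}), and $P$ is not pseudo-contractible (Sobolewski \cite{So1}). The closest result we know of is due to Illanes \cite{Il}: if $f:P\times Y\to P$ and some $f(\cdot,y)$ is one-to-one, then $f$ does not depend on $y$. Illanes asks whether any map $P\times Y\to P$ depends on both variables, and Theorem \ref{theorem-main} shows that none does. The theorem also shows that the projections give the only retractions of $P\times P$ onto its diagonal, which answers another question attributed to \L ysko.

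The arc is the only nondegenerate chainable continuum that is pseudo-contractible \cite{So1}, and the only one that admits a mean (Sobolewski \cite{So2}, Illanes and Villanueva \cite{IV}). Our argument extends both results at once.

\begin{theorem}\label{theorem-mean} A weakly chainable curve that is pseudo-contractible, or that admits a mean, is arcwise connected. \end{theorem}

We now outline the proof. If $f:X\times Y\to Z$ depends on both variables, then after shrinking $X$ we find a nondegenerate set $K=f(X\times\{y\})$ that is disjoint from another set of the same form. When $Z$ is a curve, we show that this forces $K$ to be arcwise connected (Theorem \ref{theorem-arc}). To do so, we sample $f$ on a fine grid, lift the sample to the universal cover of a graph approximating $Z$, and collapse this tree onto a path. The same device of lifting and collapsing is applied by Larivi\`ere, Larose and Pazmi\~no Pullas \cite[Section 3]{LLP} to homomorphisms from products of paths to reflexive cycles. The main step is a combinatorial bound on the resulting homomorphism that does not depend on the size of the grid (Theorem \ref{theorem-bound}). It says that geodesics in the trees oscillate boundedly often at each scale, so a limit of them yields an arc in $K$. The case of a hereditarily indecomposable $Z$ reduces to that of a curve.

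\section{Preliminaries: continua and graphs}\label{section-prelim}

\subsection{Continua}

A {\em continuum} is a non-empty compact connected metric space. We denote every metric by $d$. A {\em curve} is a continuum of dimension at most one, i.e. one that has arbitrarily fine finite open covers in which no point lies in three members. A continuum is {\em hereditarily indecomposable} if, whenever two of its subcontinua meet, one contains the other. Such a continuum contains no arc.

\begin{definition} A continuum $X$ is {\em chainable} if for every $\varepsilon>0$ there is a map $\pi:X\to[0,1]$ whose fibres have diameter less than $\varepsilon$. A continuum is {\em weakly chainable} if it is a continuous image of a chainable one. \end{definition}

For such a map $\pi$, compactness gives a positive integer $n$ such that $|\pi(x)-\pi(x')|\leq 1/n$ implies $d(x,x')<\varepsilon$. Chainable continua are curves, and their subcontinua are chainable. The {\em pseudo-arc} is the unique nondegenerate continuum that is chainable and hereditarily indecomposable \cite{Bi}.

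A {\em mean} on $X$ is a map $m:X^2\to X$ such that $m(x,y)=m(y,x)$ and $m(x,x)=x$. We call $X$ {\em pseudo-contractible} if there are a continuum $Y$ and a map $H:X\times Y\to X$ such that one of the maps $H(\cdot,y)$ is the identity and one is constant. A {\em $\delta$-chain} is a finite sequence of points in which consecutive terms are at distance less than $\delta$. Any two points of a continuum are joined by a $\delta$-chain, for every $\delta>0$.

We shall use two standard facts.
\begin{enumerate}
\item[(F1)] If $x$ is a point of a continuum $X$, there is an increasing family $(A_t)_{0\leq t\leq1}$ of subcontinua, continuous in the Hausdorff metric, with $A_0=\{x\}$ and $A_1=X$ \cite[Section 14]{IN}.
\item[(F2)] Every map from a continuum $Z$ to $[0,1]$ factors through a surjection $Z\to Z'$ with connected fibres, where $Z'$ is a curve. This is the monotone-light factorisation \cite[Chapter XIII]{Na}, combined with the fact that light maps of compacta do not lower dimension \cite[Theorem VI 7]{HW}.
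\end{enumerate}

\subsection{Reflexive graphs}

Our graphs are undirected and {\em reflexive}: each vertex is adjacent to itself. A {\em homomorphism} is a function that preserves adjacency, so it may collapse edges. A {\em walk} is a finite sequence of vertices in which consecutive terms are adjacent. We often identify a walk with its set of vertices. A {\em tree} is an ordinary tree, possibly infinite, with loops added.

We view $\bbZ$ as a graph in which $i$ and $j$ are adjacent when $|i-j|\leq1$. A {\em path} is a non-empty finite interval of $\bbZ$, and the letters $I,J$ always denote paths. The image of a connected set under a homomorphism to $\bbZ$ is an interval.

In the product $I\times J$, two vertices are adjacent if they are adjacent in both coordinates. The projections are written $\pr_1$ and $\pr_2$. The {\em bottom} and {\em top} of $I\times J$ are $I\times\{\min J\}$ and $I\times\{\max J\}$, and its {\em left} and {\em right sides} are $\{\min I\}\times J$ and $\{\max I\}\times J$. A walk in $I\times J$ is {\em straight} if no step changes both coordinates. A function on $I\times I$, or a subset of $I\times I$, is {\em symmetric} if it is invariant under exchanging the coordinates.

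\begin{lemma}\label{lemma-chess} Let $B\subseteq I\times J$.
\begin{enumerate}
\item Either $B$ contains a walk from the bottom to the top, or its complement contains a straight walk from the left side to the right side.
\item The union of a walk from the bottom to the top and a walk from the left side to the right side is connected.
\end{enumerate}
\end{lemma}

\begin{proof} (1) is Steinhaus's chessboard theorem, see \cite{KST}. For (2), draw both walks in the plane using line segments. They join different pairs of opposite sides of a rectangle, so the drawings meet. Hence the walks share a vertex or use the two diagonals of a unit square. \end{proof}

\begin{lemma}\label{lemma-level} Let $I=[p,q]$, let $j_0=\min J$, and let $G:I\times J\to\bbZ$ be a homomorphism. If $c$ is an integer with $G(p,j_0)<c<G(q,j_0)$, then $G^{-1}(c)$ contains a walk from the bottom to the left side, the right side or the top. \end{lemma}

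\begin{proof} In $[p-1,q+1]\times J$, consider the set
$$B=G^{-1}(c)\cup\bigl(\{p-1,q+1\}\times(J\setminus\{j_0\})\bigr).$$
A shortest straight walk from left to right avoiding $B$ would contain a walk in $I\times J$ from $(p,j_0)$ to $(q,j_0)$ on which $G$ omits the value $c$, which is impossible. So $B$ contains a walk from the bottom to the top. This walk starts in $I\times J$. If it ever leaves $I\times J$, stop it just before it first does so. \end{proof}

\section{Homomorphisms on products of paths: a uniform bound}

In this section we bound the range of a homomorphism $I\times J\to\bbZ$ along the bottom, or along the diagonal, in terms of an auxiliary homomorphism $w:I\to\bbZ$. In the application $I$ and $J$ will be arbitrarily long, while chainability keeps $|w(I)|$ bounded.

\begin{definition} Let $w:I\to\bbZ$ be a homomorphism. A set $\Sigma\subseteq I\times J$ is {\em $w$-saturated} if $(i,j)\in\Sigma$ and $w(i')=w(i)$ imply $(i',j)\in\Sigma$. \end{definition}

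The first lemma folds a connected set into a narrower strip. It is a variant of the mountain climbing theorem \cite{Ho}.

\begin{lemma}\label{lemma-fold} Let $\Sigma\subseteq I\times J$ be $w$-saturated, and let $I'\subseteq I$ be a path with $w(I')=w(I)$. Let $D\subseteq\Sigma$ be connected, with $I'\subseteq\pr_1(D)$. Then there is a connected set $D'\subseteq\Sigma$ such that
$$D'\cap D\neq\emptyset,\qquad \pr_1(D')=I',\qquad \pr_2(D')=\pr_2(D).$$
\end{lemma}

\begin{proof} Choose a walk $(\sigma(s),\tau(s))_{s\in S}$ in $D$ that visits all its vertices, where $S$ is a path. Let
$$B=\{(i,s)\in I'\times S: w(i)=w(\sigma(s))\}.$$
Consider a straight walk from the left side of $I'\times S$ to its right side. At each step the integer $w(i)-w(\sigma(s))$ changes by at most $1$. It is non-positive when $w(i)=\min w(I)$ and non-negative when $w(i)=\max w(I)$. Both cases occur along the walk, since $w(I')=w(I)$, so the walk meets $B$. By Lemma \ref{lemma-chess} (1), $B$ contains a walk $C_1$ from the bottom to the top.

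Since $\sigma$ visits both ends of $I'$, there is an interval of values of $s$ during which $\sigma$ goes from one end of $I'$ to the other without leaving $I'$. The corresponding pairs $(\sigma(s),s)$ form a walk $C_2$ in $B$ joining the left and right sides. By Lemma \ref{lemma-chess} (2), $C_1\cup C_2$ is connected.

Let $D'$ be the image of $C_1\cup C_2$ under the homomorphism $(i,s)\mapsto(i,\tau(s))$. It is connected, and it lies in $\Sigma$ because $\Sigma$ is $w$-saturated. The image of $C_2$ lies in $D$ and has first projection $I'$, and the image of $C_1$ has second projection $\tau(S)=\pr_2(D)$. The three assertions follow. \end{proof}

\begin{theorem}\label{theorem-bound} Let $w:I\to\bbZ$ and $G:I\times J\to\bbZ$ be homomorphisms, with $|w(I)|\leq n$. Let $\Sigma\subseteq I\times J$ be a $w$-saturated set that contains every vertex at which $G\equiv0\pmod 4$ and no vertex at which $G\equiv2\pmod 4$. Suppose that we are in one of the following cases:
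\begin{enumerate}
\item[(A)] $\Sigma$ does not meet the top, and $g(i)=G(i,\min J)$;
\item[(B)] $J=I$, both $G$ and $\Sigma$ are symmetric, and $g(i)=G(i,i)$.
\end{enumerate}
Then $\max g-\min g<9(2^n-1)$. \end{theorem}

\begin{proof} We use induction on $n$. The case $n=0$ is vacuous, since paths are non-empty. Let $n\geq1$ and put $L=9(2^{n-1}-1)$, so that $9(2^n-1)=2L+9$. Suppose that the conclusion fails.

The hypotheses are preserved if we reverse $I$ or replace it by a subpath (in case (B), we do this in both factors). So we may assume that $I=[p,q]$ and $g(q)-g(p)\geq2L+9$. There is then a multiple $c$ of $4$ such that
$$g(p)+L+3\leq c\leq g(q)-L-3.$$
Note that $g$ is a homomorphism. Let $p'$ be the least index with $g(p')=c-3$, let $q'$ be the greatest index with $g(q')=c+3$, and put $I_1=[p,p']$ and $I_2=[q',q]$. Then
\begin{equation}\label{eq-far} |g(i)-c|\geq3\quad\text{for all } i\in I_1\cup I_2. \end{equation}
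In particular, $g(x)=c$ implies $p'<x<q'$. On each of $I_1$ and $I_2$ the function $g$ varies by at least $L$. By the induction hypothesis, $w$ takes more than $n-1$ values on each, and therefore
$$w(I_1)=w(I_2)=w(I).$$
Moreover $G^{-1}(c)\subseteq\Sigma$, and $G$ omits the values $c\pm2$ on $\Sigma$. Hence
\begin{equation}\label{eq-near} |G-c|\leq1\quad\text{on every connected subset of $\Sigma$ that meets $G^{-1}(c)$.} \end{equation}

(A) By Lemma \ref{lemma-level}, and because $\Sigma$ misses the top, $G^{-1}(c)$ contains a walk $D$ from a vertex $(x,\min J)$ to the left or right side. Since $p'<x<q'$, the set $\pr_1(D)$ contains one of $I_1,I_2$, which we call $I'$. The set $D'$ given by Lemma \ref{lemma-fold} contains a vertex $(i,\min J)$ with $i\in I'$. Applying \eqref{eq-near} to $D\cup D'$ gives $|g(i)-c|\leq1$, contrary to \eqref{eq-far}.

(B) The function $\theta(i,j)=(i,\max(i,j))$ is a homomorphism of $I\times I$ to itself, and $G(\theta(i,p))=g(i)$. Apply Lemma \ref{lemma-level} to $G\circ\theta$, and take the image under $\theta$ of the resulting walk. This is a walk in $G^{-1}(c)$ from a vertex $(x,x)$ to a vertex whose first coordinate is $p$ or whose second coordinate is $q$. Let $D$ be the union of this walk and its reflection in the diagonal. Then $D$ is a connected symmetric subset of $G^{-1}(c)$, and $\pr_1(D)=\pr_2(D)$ contains one of $I_1,I_2$, which we call $I'$.

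Lemma \ref{lemma-fold} gives a connected set $D'\subseteq\Sigma$ that meets $D$, with $\pr_1(D')=I'$ and $\pr_2(D')\supseteq I'$. Since $\Sigma$ is symmetric, we may apply the lemma to $D'$ with the coordinates exchanged. We obtain a connected set $D''\subseteq\Sigma$ that meets $D'$, with $\pr_1(D'')=\pr_2(D'')=I'$. On $D''$ the difference $i-j$ takes a non-positive value and a non-negative value, and it changes by at most $2$ along an edge. So some $(i,j)\in D''$ satisfies $|i-j|\leq1$, and is adjacent to $(i,i)$. Applying \eqref{eq-near} to $D\cup D'\cup D''$ gives $|g(i)-c|\leq2$ with $i\in I'$, again contrary to \eqref{eq-far}. \end{proof}

\section{Maps into curves: finding an arc}

This section is devoted to the following result. Its two cases match those of Theorem \ref{theorem-bound}.

\begin{theorem}\label{theorem-arc} Let $X$ be a weakly chainable continuum, $Y$ a continuum and $Z$ a curve, and let $f:X\times Y\to Z$ be a map. The set $K$ is arcwise connected in each of the following cases:
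\begin{enumerate}
\item[(A)] $K=f(X\times\{y'\})$ for some $y'\in Y$, and there is $y''\in Y$ such that $K$ has at most one point in common with $K_1=f(X\times\{y''\})$;
\item[(B)] $Y=X$, $f(x,y)=f(y,x)$ for all $x,y$, and $K=\{f(x,x):x\in X\}$.
\end{enumerate}
\end{theorem}

\subsection{Lifting grids and taking limits of chains}

The dimension of $Z$ enters only through the next lemma. Compare \cite[Section 3]{LLP}, where the graph being covered is a cycle.

\begin{lemma}\label{lemma-lift} Let $Z$ be a curve and let $\delta>0$. There is $\lambda>0$ with the following property. If $\varphi:I\times J\to Z$ sends adjacent vertices to points at distance less than $\lambda$, then there are a tree $T$ and a homomorphism $\psi:I\times J\to T$ such that
\begin{enumerate}
\item $d(\varphi(u),\varphi(v))<\delta$ whenever $\psi(u)$ and $\psi(v)$ are equal or adjacent;
\item if $J=I$ and $\varphi$ is symmetric, then $\psi$ is symmetric.
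\end{enumerate}
\end{lemma}

\begin{proof} Cover $Z$ by finitely many non-empty open sets of diameter less than $\delta/2$, no three of which have a common point. Choose $\lambda$ so that the open $\lambda$-ball about each $z\in Z$ lies in a member $U(z)$ of the cover. Let $\Gamma$ be the connected graph whose vertices are the members of the cover, two being adjacent if they meet. Then $U\circ\varphi$ is a homomorphism to $\Gamma$. It takes at most two values on each unit square of $I\times J$, since the sets assigned to the four corners have a common point.

Let $T$ be the tree obtained by removing the loops of $\Gamma$, passing to the universal cover, and adding loops again. The covering map $T\to\Gamma$ is bijective on neighbourhoods of vertices, so a walk in $\Gamma$ lifts uniquely once a lift of its first vertex is chosen. Define $\psi$ by lifting $U\circ\varphi$ along the bottom of $I\times J$, and then up each column.

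We check that $\psi$ is a homomorphism on each unit square, proceeding upwards. Suppose that it preserves the lower edge of a square. It also preserves the two vertical edges, so the images of the four corners form a connected set. This set lies over a single vertex or edge of $\Gamma$, and so it is contained in a single vertex or edge of $T$, as required.

If $\psi(u)$ and $\psi(v)$ are equal or adjacent, then $U(\varphi(u))$ and $U(\varphi(v))$ meet, which gives (1). In the situation of (2), $\psi$ and its reflection are lifts of the same homomorphism that agree on the diagonal, so they are equal. \end{proof}

\begin{definition} Let $z=(z_0,\dots,z_e)$ be a sequence in a metric space and let $\eta>0$. We denote by $\osc_\eta(z)$ the largest $M$ for which there are indices
$$s_1<t_1\leq s_2<t_2\leq\dots\leq s_M<t_M$$
with $d(z_{s_k},z_{t_k})\geq\eta$ for all $k$. \end{definition}

Next comes a discrete form of a familiar compactness criterion for parametrised curves, see for instance \cite{AB}.

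\begin{lemma}\label{lemma-limit} Let $a,b$ be distinct points of a compact metric space $K$. For $\nu\geq1$ let $z^\nu$ be a $\delta_\nu$-chain in $K$ from $a$ to $b$, where $\delta_\nu\to0$. If $\sup_\nu\osc_\eta(z^\nu)<\infty$ for every $\eta>0$, then $K$ contains an arc from $a$ to $b$. \end{lemma}

\begin{proof} For $k\geq1$ let $M_k=1+\sup_\nu\osc_{2^{-k}}(z^\nu)$. Fix $\nu$ and write $z^\nu=(z_0,\dots,z_e)$. We define the {\em $k$-marked} indices as follows. The first is $0$, and the one following $s$ is the least $t>s$ with $d(z_s,z_t)\geq2^{-k}$, if there is one. At most $M_k$ indices are $k$-marked. If no index in $(s,t]$ is $k$-marked, then $d(z_s,z_t)<2^{1-k}$.

Give each index the weight $1/(e+1)$, and add $2^{-k}/M_k$ for every $k$ such that it is $k$-marked. The total weight is at most $2$. Increase the weight of the last index so that the total is exactly $2$. Partition $[0,2]$ into consecutive intervals having these weights as lengths, and let $\gamma_\nu$ be the step function equal to $z_t$ on the interval of index $t$. Then $\gamma_\nu(0)=a$ and $\gamma_\nu(2)=b$.

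Suppose that $|u-u'|<2^{-k}/M_k$. No interval with a $k$-marked index lies strictly between the intervals containing $u$ and $u'$, so
$$d(\gamma_\nu(u),\gamma_\nu(u'))\leq2^{1-k}+\delta_\nu.$$
Let $\gamma$ be a cluster point of the sequence $(\gamma_\nu)$ in the compact product space $K^{[0,2]}$. Then $|u-u'|<2^{-k}/M_k$ implies $d(\gamma(u),\gamma(u'))\leq2^{1-k}$. Thus $\gamma$ is continuous. It joins $a$ to $b$, so its image contains an arc from $a$ to $b$. \end{proof}

\subsection{Proof of Theorem \ref{theorem-arc}}

We may assume that $X$ is chainable: otherwise compose $f$ with a surjection from a chainable continuum, in the first variable in case (A) and in both variables in case (B). Put $\kappa(x)=f(x,y')$ in case (A) and $\kappa(x)=f(x,x)$ in case (B), so that $K=\kappa(X)$. Let $a,b$ be distinct points of $K$.

For each $\delta$ with $0<\delta<d(a,b)$ we construct a $\delta$-chain in $K$ from $a$ to $b$. Let $\lambda$ be given by Lemma \ref{lemma-lift}. Choose a $\delta$-chain $(x_i)_{i\in I}$ in $X$ from a point of $\kappa^{-1}(a)$ to a point of $\kappa^{-1}(b)$. In case (A) choose a chain $(y_j)_{j\in J}$ in $Y$ from $y'$ to $y''$, and in case (B) let $J=I$ and $y_j=x_j$. By uniform continuity, we can take the chains so fine that Lemma \ref{lemma-lift} applies to
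$$\varphi(i,j)=f(x_i,y_j).$$
Let $\psi:I\times J\to T$ be the resulting homomorphism.

Put $\beta(i)=(i,\min J)$ in case (A) and $\beta(i)=(i,i)$ in case (B), so that $\varphi(\beta(i))=\kappa(x_i)$. Let $v_0,\dots,v_e$ be the geodesic of $T$ from the first vertex of the walk $\psi\circ\beta$ to its last. These two vertices are distinct, because $d(a,b)>\delta$. Since $T$ is a tree, the walk visits every $v_t$. For each $t$ choose $i$ with $\psi(\beta(i))=v_t$ and put $z_t=\kappa(x_i)$, making the choices so that $z_0=a$ and $z_e=b$. By Lemma \ref{lemma-lift} (1), $z^\delta=(z_0,\dots,z_e)$ is a $\delta$-chain in $K$, and
\begin{equation}\label{eq-close} \psi(i,j)=v_t\quad\text{implies}\quad d(\varphi(i,j),z_t)<\delta. \end{equation}

\medskip
\noindent{\bf Claim.} {\em For every $\eta>0$ there is $M$ such that $\osc_\eta(z^\delta)\leq M$ for all sufficiently small $\delta$.}
\medskip

\noindent{\em Proof of Claim.} We begin by fixing some data independent of $\delta$. Choose $r$ with $0<r<\eta/6$. In case (A) we also require that the set $\{z\in K:d(z,K_1)\leq3r\}$ be empty or have diameter less than $\eta$. This holds for small $r$, by compactness, since $|K\cap K_1|\leq1$. As $X$ is chainable and $f$ is uniformly continuous, there are a map $\pi:X\to[0,1]$ and a positive integer $n$ such that
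\begin{equation}\label{eq-pi} |\pi(x)-\pi(x')|\leq1/n\quad\text{implies}\quad d(f(x,y),f(x',y))<r/2\ \text{ for all } y\in Y. \end{equation}
Cover $K$ by $N$ sets of diameter less than $r$, and put $h=9\cdot2^n$ and $M=Nh$.

Now let $\delta<r$ be so small that $d(x,x')<\delta$ implies $|\pi(x)-\pi(x')|<1/n$. Then
$$w(i)=\lfloor n\pi(x_i)\rfloor$$
defines a homomorphism $w:I\to\bbZ$ with at most $n+1$ values.

Suppose that $\osc_\eta(z^\delta)>M$, as witnessed by pairs of indices $(s_k,t_k)$. From each pair select one of the points $z_{s_k},z_{t_k}$. In case (A) select one at distance more than $3r$ from $K_1$, which the choice of $r$ allows. For some $h+1$ of the pairs, the selected points lie in the same one of the $N$ sets. Let $z^*$ be one of these points. Each of these $h+1$ pairs has one point at distance less than $r$ from $z^*$, and one at distance more than $\eta-r>5r$. Taking the pairs in order and choosing the two kinds alternately, we get indices $c_0\leq c_1\leq\dots\leq c_h$ with
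$$d(z_{c_k},z^*)<r\ \text{ for even $k$},\qquad d(z_{c_k},z^*)>5r\ \text{ for odd $k$}.$$
Since $z^\delta$ is a $\delta$-chain, we have $c_{k+1}-c_k\geq2$ for $0\leq k<h$.

We use these indices to collapse $T$ onto a path. For $v\in T$, let $t(v)$ be the index of the vertex of the geodesic nearest to $v$. Define
$$\ell(v)=\begin{cases} 2k & \text{if $v=v_{c_k}$ for some $0\leq k\leq h$},\\ 2\,|\{k:c_k<t(v)\}|-1 & \text{otherwise.}\end{cases}$$
Each neighbour of $v_{c_k}$ other than itself has value $2k-1$ or $2k+1$, and $\ell$ is constant on any edge containing none of the $v_{c_k}$. So $\ell:T\to\bbZ$ is a homomorphism, and it takes even values only at the $v_{c_k}$. Let $G=\ell\circ\psi$. By \eqref{eq-close},
\begin{align*}
G(i,j)\equiv0 \pmod 4&\quad\text{implies}\quad d(\varphi(i,j),z^*)<2r,\\
G(i,j)\equiv2 \pmod 4&\quad\text{implies}\quad d(\varphi(i,j),z^*)>4r.
\end{align*}

In case (A), let $\Sigma$ consist of the $(i,j)$ such that $G(i',j)\equiv0\pmod4$ for some $i'$ with $w(i')=w(i)$. In case (B), let it consist of the $(i,j)$ such that $G(i',j')\equiv0\pmod4$ for some $i',j'$ with $w(i')=w(i)$ and $w(j')=w(j)$. In both cases $\Sigma$ is $w$-saturated and contains every vertex at which $G\equiv0\pmod4$. By \eqref{eq-pi}, used in each variable in case (B), we have $d(\varphi(i,j),z^*)<3r$ on $\Sigma$. Hence $\Sigma$ contains no vertex at which $G\equiv2\pmod4$.

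In case (A), $\varphi$ sends the top into $K_1$ and $d(z^*,K_1)>3r$, so $\Sigma$ misses the top. In case (B), $G$ and $\Sigma$ are symmetric by Lemma \ref{lemma-lift} (2). Thus Theorem \ref{theorem-bound} applies, and $g=G\circ\beta$ varies by less than $9(2^{n+1}-1)$. But the walk $\psi\circ\beta$ visits $v_{c_0}$ and $v_{c_h}$, so $g$ takes the values $0$ and $2h=9\cdot2^{n+1}$. This contradiction proves the claim.
\medskip

Take a sequence $\delta_\nu\to0$. For each $\eta$, the claim bounds $\osc_\eta(z^{\delta_\nu})$ for all but finitely many $\nu$, so these numbers are bounded. By Lemma \ref{lemma-limit}, $K$ contains an arc from $a$ to $b$. \qed

\medskip
\noindent{\em Proof of Theorem \ref{theorem-mean}.} Let $X$ be the curve. Apply Theorem \ref{theorem-arc} (A) to a pseudo-contraction, or Theorem \ref{theorem-arc} (B) to a mean. In both cases $K=Z=X$. \qed

\section{Maps into curves without arcs are essentially unary}

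We can now deduce the main theorem and its consequences.

\medskip
\noindent{\em Proof of Theorem \ref{theorem-main}.} Suppose that $f:X\times Y\to Z$ depends on both variables. This remains true after composing with a surjection in the first variable, so we may assume that $X$ is chainable.

(i) Suppose first that $Z$ is a curve without arcs. Choose $x_0\in X$ and $y_1,y_2\in Y$ such that $d(f(x_0,y_1),f(x_0,y_2))=4\rho>0$. For a subcontinuum $A$ of $X$, let
$$R(A)=\max_{y\in Y}\,\diam f(A\times\{y\}).$$
The function $R$ is continuous in the Hausdorff metric. We have $R(\{x_0\})=0$, and $R(X)>0$ because $f$ depends on its first variable. By (F1) there is a subcontinuum $A$ containing $x_0$ with $0<R(A)<\rho$.

Choose $y'$ such that $K=f(A\times\{y'\})$ is nondegenerate. Some $y''\in\{y_1,y_2\}$ satisfies $d(f(x_0,y'),f(x_0,y''))\geq2\rho$. The sets $K$ and $f(A\times\{y''\})$ have diameter less than $\rho$, so they are disjoint. Since $A$ is chainable, Theorem \ref{theorem-arc} (A) shows that $K$ contains an arc, a contradiction.

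(ii) Now let $Z$ be hereditarily indecomposable. The dependence of $f$ on both variables is witnessed by a set $F$ of at most four of its values. Choose a map $Z\to[0,1]$ that is one-to-one on $F$, and let $\mu:Z\to Z'$ be given by (F2). Then $\mu$ is one-to-one on $F$, so $\mu\circ f$ depends on both variables. If two subcontinua of $Z'$ meet, then their preimages are subcontinua of $Z$ that meet, and so one contains the other. Thus the curve $Z'$ is hereditarily indecomposable and contains no arc. This contradicts (i). \qed

\medskip
We state the consequences for a somewhat larger class of continua. By (F1), the class includes every continuum whose proper subcontinua are all chainable, such as the pseudo-circle and the pseudo-solenoids. So part (1) below also strengthens the theorem of Kawamura and Tymchatyn \cite{KT} that hereditarily indecomposable circle-like continua admit no mean.

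\begin{corollary}\label{cor-all} Theorem \ref{theorem-main} remains true if the continuum $X$ is only assumed to be a limit, in the Hausdorff metric, of weakly chainable subcontinua. If such an $X$ is itself hereditarily indecomposable or a curve without arcs, then the following hold.
\begin{enumerate}
\item Every map $f:X^k\to X$ is essentially unary. If $f(x,\dots,x)=x$ for all $x$, then $f$ is a projection.
\item In the space of maps $X\to X$ with the uniform metric, every nondegenerate continuum consists of constant maps.
\item If $X$ and a continuum $Y$ have the fixed point property, then so does $X\times Y$.
\item If $Y,Y'$ are continua and $X\times Y$ is homeomorphic to $X\times Y'$, then $Y$ is homeomorphic to $Y'$.
\end{enumerate}
\end{corollary}

\begin{proof} The dependence of a map on both variables is witnessed by at most three points of $X$, and any sufficiently close points are also witnesses. So the restriction to $A\times Y$ depends on both variables whenever the subcontinuum $A$ is close enough to $X$. This proves the first assertion.

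(1) Suppose that $k\geq2$ and that $f$ depends on its $i$-th coordinate. Write $X^k$ as the product of the $i$-th factor and $X^{k-1}$. By the first assertion, $f$ depends on no other coordinate. The statement about projections follows.

(2) Let $Y$ be such a continuum. The evaluation map $X\times Y\to X$ depends on its second variable, and therefore not on its first.

(3) Let $(f,g):X\times Y\to X\times Y$ be a map, so that $f$ is essentially unary. If $f(x,y)=u(x)$, let $x^*$ be a fixed point of $u$ and let $y^*$ be a fixed point of $g(x^*,\cdot)$. If $f(x,y)=u(y)$, let $y^*$ be a fixed point of $y\mapsto g(u(y),y)$ and let $x^*=u(y^*)$. In both cases $(x^*,y^*)$ is a fixed point of $(f,g)$.

(4) We may assume that $X$ is nondegenerate. Let $H:X\times Y\to X\times Y'$ be a homeomorphism, and write $H(x,y)=(x',y')$. Then $x'$ is a function of $x$ alone or of $y$ alone, and $x$ is a function of $x'$ alone or of $y'$ alone. If $x'$ were a function of $x$ and $x$ a function of $y'$, then $x'$ would be a function of $y'$, which is absurd. The other mixed case is excluded in the same way.

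If $x$ and $x'$ are functions of each other, then $H$ maps $\{x\}\times Y$ onto $\{x'\}\times Y'$, and we are done. Otherwise $x'=u(y)$ and $x=u'(y')$ for some maps $u,u'$. Fix $p\in X$, and let $F=u^{-1}(p)$ and $F'=(u')^{-1}(p)$. Then $H$ maps $\{p\}\times Y$ onto $X\times F'$ and maps $X\times F$ onto $\{p\}\times Y'$. Taking intersections, it maps $\{p\}\times F$ onto $\{p\}\times F'$. Hence $Y\cong X\times F'\cong X\times F\cong Y'$. \end{proof}

\noindent{\em Proof of Theorem \ref{theorem-fpp}.} A chainable continuum is a curve, and it has the fixed point property \cite{Ha}. So (1) implies (2) and (3) by Corollary \ref{cor-all}.

Conversely, suppose that $X$ contains an arc, which we identify with $[0,1]$. By Tietze's theorem there is a retraction $r:X\to[0,1]$. The map $(x,y)\mapsto(r(x)+r(y))/2$ shows that (2) fails. By \cite{Kn} there is a continuum $Y$ with the fixed point property such that $[0,1]\times Y$ does not have it. This product is a retract of $X\times Y$, and the fixed point property passes to retracts, so (3) fails as well. \qed

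\medskip
\noindent{\bf Remark.} In Theorem \ref{theorem-main} it is not enough to assume that $Z$ contains no arc, as the identity map of $P\times P$ shows. In Theorem \ref{theorem-mean} weak chainability cannot be omitted, since the dyadic solenoid is a curve that admits a mean and is not arcwise connected. We do not know whether Theorem \ref{theorem-main} holds for an arbitrary continuum $X$.

\end{document}
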